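# A short proof of Hölder continuity for Trudinger's equation with $1<p\le 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuusi, Laleoglu, Siljander and Urbano proved that nonnegative weak solutions of $\partial_t(u^{p-1})=\Delta_pu$, $1<p\le2$, are locally Hölder continuous when the underlying measure is doubling and supports a Poincaré inequality. We give a short proof that quotes no result on parabolic equations. It covers general structure conditions and solutions of either sign, it includes local boundedness, and its constants are stable as $p\uparrow2$. The main estimates are made on single time slices, at times when a localized energy is increasing.

## 1. Introduction

### 1.1. The theorem

Let $1<p\le2$, let $\Omega\subset\mathbb R^d$ be open, and let $\mu$ be a Borel measure that is positive and finite on balls. We assume that $\mu$ is doubling and supports a weak $(1,p)$-Poincaré inequality:

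$$
\mu(2B)\le D_0\,\mu(B),\qquad 
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le P_0\,r\Big(\frac1{\mu(\tau B)}\int_{\tau B}|\nabla f|^p\,d\mu\Big)^{1/p}.
\tag{1}
$$

Here $B$ is any ball of radius $r$ with $2B\subset\Omega$, respectively $\tau B\subset\Omega$, and $f_B$ is the mean over $B$ of $f\in H^{1,p}_{\rm loc}(\Omega;\mu)$. The spaces $H^{1,p}$ and $H^{1,p}_0$ are the completions of $C^\infty$ and $C_c^\infty$ in the Sobolev norm defined by $\mu$.

Put $b(s)=|s|^{p-2}s$. We call $u\in L^p_{\rm loc}(t_1,t_2;H^{1,p}_{\rm loc}(\Omega;\mu))$ a *solution* if there is a measurable vector field $\mathbf A$ such that

$$
\mathbf A\cdot\nabla u\ge a_0|\nabla u|^p,\qquad |\mathbf A|\le a_1|\nabla u|^{p-1},\qquad
\iint\big(\mathbf A\cdot\nabla\phi-b(u)\,\partial_t\phi\big)\,d\mu\,dt=0
\tag{2}
$$

for all $\phi\in C_c^\infty(\Omega\times(t_1,t_2))$. The constants $a_0,a_1>0$ are fixed. Trudinger's equation [Tr] is the case $\mathbf A=|\nabla u|^{p-2}\nabla u$. Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^p,t_0)$.

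**Theorem.** *Every solution is locally bounded and has a locally Hölder continuous representative. If $Q_R(x_0,t_0)\subset\Omega\times(t_1,t_2)$ and $0<\rho<R$, then*

$$
\operatorname*{ess\,osc}_{Q_\rho(x_0,t_0)}u\le C\Big(\frac\rho R\Big)^{\alpha}\operatorname*{ess\,sup}_{Q_R(x_0,t_0)}|u|.
\tag{3}
$$

*The constants $C,\alpha>0$ depend only on $p$ and the constants in (1) and (2), and they are stable as $p\uparrow2$.*

### 1.2. Previous proofs

For $u\ge0$ this is the main theorem of Kuusi, Laleoglu, Siljander and Urbano [KLSU], where an annular decay property of $\mu$ is also listed as a hypothesis. Their proof has two cases. When the infimum of $u$ is small compared with its oscillation, they use the Harnack inequality of Kinnunen and Kuusi [KK]. Otherwise they pass to the unknown $u^{p-1}$ and adapt the argument of Chen and DiBenedetto [CD], [DiB, Ch. IV] for the singular $p$-Laplace equation. That argument splits into two further alternatives, and its adaptation uses a covering argument and the Keith–Zhong theorem [KZ].

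For Lebesgue measure, Bögelein, Duzaar and Liao [BDL] treated signed solutions for all $p>1$. They replace the Harnack inequality by an expansion of positivity near zero. Away from zero they invoke the theory of the parabolic $p$-Laplacian. The same division into two cases underlies later work on doubly nonlinear equations; see [LS] and the account in [CHSL, §1.3].

The singular $p$-Laplace theory has itself been simplified several times [CZ, DGV, HL, Li, CV]. DiBenedetto, Gianazza and Vespri [DGV] obtain its expansion of positivity through an exponential change of variables. The short proof of Ciani and Vespri [CV] takes that result and an $L^1$ Harnack inequality as inputs.

### 1.3. What is new

The statement above combines the measures of [KLSU] with the signed solutions of [BDL], but our contribution is the proof. It has three ingredients.

1. **One time scale.** To each interval $J$ of values of $u$ we attach a time scale $\theta(J)$ that is monotone under inclusion. This removes the cases "near zero" and "away from zero", and with them the change of unknown.
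2. **Only times of increase matter.** To bound a localized energy that starts from zero, it suffices to bound it at times when it increases. At those times $u(\cdot,t)$ satisfies an elliptic Caccioppoli inequality. De Giorgi's iteration therefore runs as in the elliptic case, and it needs only a lower bound on the height of the cylinder.
3. **A comparison with step functions.** The sublevel sets shrink, uniformly in time, because of the pointwise inequality (17). It replaces the long distribution function computation in [CD] and [KLSU, §5.1].

We use no Harnack inequality, no quoted expansion of positivity, no exponential change of variables and no covering argument. Annular decay and the Keith–Zhong theorem are not used either.

Several ideas are borrowed. The test function in Step 2 of Section 5, and the idea of looking at the sign of the time derivative of its energy, are due to Chen and DiBenedetto [CD]. The logarithmic estimate goes back to Moser, and the level iteration to De Giorgi. The convexity argument in Lemma 1 is that of Alt and Luckhaus [AL]. Obtaining a weighted Poincaré inequality by integrating over concentric balls is as in [DK].

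## 2. Preliminaries

### 2.1. Quoted facts

We use the basic calculus of $H^{1,p}$, namely the product, chain and truncation rules [HKM, Ch. 1]. We also use two standard consequences of (1); see [HK, §§5 and 9] and [BB, Chs. 4 and 5]. Both are used in [KLSU, §2] as well. There are $\chi>1$ and $S,\Lambda\ge1$, depending only on $p,D_0,P_0,\tau$, such that for every ball $B$ of radius $r$ with $\Lambda B\subset\Omega$,

$$
\int_B|f-f_B|^p\,d\mu\le Sr^p\int_B|\nabla f|^p\,d\mu\qquad\text{for } f\in H^{1,p}(B),
\tag{P}
$$

$$
\Big(\frac1{\mu(B)}\int_B|f|^{\chi p}\,d\mu\Big)^{1/\chi}\le \frac{Sr^p}{\mu(B)}\int_B|\nabla f|^p\,d\mu\qquad\text{for } f\in H^{1,p}_0(B).
\tag{S}
$$

### 2.2. Constants and normalization

Fix $p_0\in(1,p]$. The *data* are $p_0,a_0,a_1,D_0,\chi,S,\Lambda$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the data. In particular they do not depend on $p\in[p_0,2]$.

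This gives the stability as $p\uparrow2$. Indeed, if (P) and (S) hold with exponent $p_0$, then they hold for all $p\in[p_0,2]$ with common constants. To see this, apply them to $|f-a|^{p/p_0}\operatorname{sign}(f-a)$ and use Hölder's inequality. Take $a=0$ in (S), and in (P) choose $a$ so that this function has mean zero.

The conditions (2) are preserved when $u$ is multiplied by a nonzero constant of either sign. They are also preserved by translations and by the scaling $(x,t)\mapsto(rx,r^pt)$, with $\mu$ transported accordingly, and when $\mu$ is multiplied by a positive constant. In Sections 3–5 we therefore assume that

$$
B_\Lambda\subset\Omega,\qquad \mu(B_1)=1,\qquad u\text{ is a solution in a neighborhood of }\overline{B_1}\times[-T,0].
$$

Then $\mu(B_{1/4})\ge D_0^{-2}$. An integral of a function of $(x,t)$ is taken at a fixed time, with respect to $\mu$, and over $B_1$ unless a subset is indicated.

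### 2.3. The time scale of an interval

For a compact interval $I\subset\mathbb R$ of length $|I|>0$, put

$$
N(I)=|I|+\operatorname{dist}(0,I),\qquad \theta(I)=\Big(\frac{|I|}{N(I)}\Big)^{2-p}\in(0,1].
$$

Note that $\theta(I)=1$ if $0\in I$, and that $\theta(aI)=\theta(I)$ for $a\ne0$.

The number $N(I)$ is the length of the convex hull of $I\cup\{0\}$, so it increases with $I$. The ratio $\operatorname{dist}(0,I)/|I|$ decreases as $I$ increases. Since $0\le2-p<1$, it follows that

$$
\frac{|I|}{|J|}\,\theta(J)\le\theta(I)\le\theta(J)\qquad\text{whenever } I\subset J.
\tag{4}
$$

Moreover,

$$
b'\ge(p-1)\,\theta(I)\,|I|^{p-2}\ \text{ a.e. on } I,\qquad \int_Ib'(s)\,ds\le2\,\theta(I)\,|I|^{p-1}.
\tag{5}
$$

The first inequality holds because $|s|\le N(I)$ on $I$. The second is clear if $0\in I$. If $I=\pm[x,y]$ with $0<x<y$, then $N(I)=y$, and it follows from $y^{p-1}-x^{p-1}\le y^{p-2}(y-x)$.

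## 3. The energy inequality

A *cutoff* is a function $\varphi(x,t)=\zeta(x)\xi(t)$, where $\zeta\in C_c^\infty(B_1)$ and $\xi\in C^\infty([-T,0])$ take values in $[0,1]$.

**Lemma 1.** *Let $g=f_+$, where $f\in C^1(\mathbb R)$ has a zero and $f'$ is negative and bounded. Let $\varphi=\zeta\xi$ be a cutoff, and put*

$$
G(s)=\int_s^\infty g(y)\,b'(y)\,dy,\qquad F(t)=\int G(u)\,\varphi^p .
$$

*After modification on a null set, $F$ is absolutely continuous on $[-T,0]$, and $F(-T)=0$ if $\xi(-T)=0$. For a.e. $t$,*

$$
F'+c\int_{\{g(u)>0\}}|g'(u)|\,|\nabla u|^p\varphi^p\le C\int_{\{g(u)>0\}}\frac{g(u)^p}{|g'(u)|^{p-1}}\,|\nabla\zeta|^p+2|\xi'|\int G(u)\,\zeta^p .
\tag{6}
$$

*Proof.* By the product rule it suffices to treat $\xi\equiv1$. The function $F$ is integrable, because $G(s)=O(1+|s|^p)$.

Both $b(u)$ and $\mathbf A$ belong to $L^{p'}$, where $p'=p/(p-1)$. Test (2) with products of a function of $t$ and a function of $x$, the latter taken from a countable subset of $C_c^\infty(B_1)$ that is dense in $H_0^{1,p}(B_1)$. We find that, for $t$ and $t+h$ outside a fixed null set and for all $\phi\in H^{1,p}_0(B_1)$,

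$$
\int\big(b(u(t+h))-b(u(t))\big)\,\phi=-h\int\mathbf A_h(t)\cdot\nabla\phi,
\qquad \mathbf A_h(t):=\frac1h\int_t^{t+h}\mathbf A(s)\,ds .
$$

Since $g$ is nonincreasing, $G(y)-G(z)\ge-g(z)\,(b(y)-b(z))$ for all real $y,z$. The choice $\phi=g(u(t))\zeta^p$ therefore gives

$$
F(t+h)-F(t)\ge h\int\mathbf A_h(t)\cdot\nabla\big(g(u(t))\zeta^p\big).
$$

Divide by $h$, and let $h\to0$ from each side. Since $\mathbf A_h\to\mathbf A$ in $L^{p'}$, we obtain

$$
F'=\int\mathbf A\cdot\nabla\big(g(u)\zeta^p\big)
$$

in the sense of distributions. The right side is integrable in time, so $F$ has an absolutely continuous representative. By (2),

$$
F'\le\int_{\{g(u)>0\}}\Big(-a_0|g'(u)|\,|\nabla u|^p\zeta^p+pa_1\,g(u)\,|\nabla u|^{p-1}\zeta^{p-1}|\nabla\zeta|\Big),
$$

and Young's inequality gives (6). ∎

When $F'>0$ we can drop $F'$ from (6), and what remains is an elliptic estimate. The next observation shows that these are the only times we need to consider.

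**Lemma 2.** *Let $F$ be absolutely continuous on $[-T,0]$ with $F(-T)=0$, and let $K\ge0$. If $F(t)\le K$ for a.e. $t$ at which $F'(t)>0$, then $F\le K$ on $[-T,0]$.*

*Proof.* The function $(F-K)_+$ vanishes at $-T$, and its derivative $F'\mathbf 1_{\{F>K\}}$ is nonpositive a.e. ∎

## 4. De Giorgi's iteration on time slices

**Lemma 3.** *For each $\gamma>0$ there is $\nu>0$, depending only on $\gamma$ and the data, with the following property. Let $I=[k-h,k]$ with $h>0$, and let $T\ge\gamma\,\theta(I)$. Suppose that either $k=0$, or $u\ge k-h$ a.e. in $B_1\times(-T,0)$. If*

$$
\operatorname*{ess\,sup}_{-T<t<0}\int_{B_{1/2}}(k-u)_+^p\le\nu h^p,
$$

*then $u\ge k-h/2$ a.e. in $B_{1/4}\times(-T/2,0)$.*

*Proof.* In this proof $C$ may also depend on $\gamma$. Dividing $u$ by $h$, we assume $h=1$. Write $\theta=\theta(I)$, and for $n\ge0$ put

$$
k_n=k-\tfrac12+2^{-n-1},\qquad r_n=\tfrac14(1+2^{-n}),\qquad T_n=\tfrac T2(1+2^{-n}),
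$$

$$
w_n=(k_n-u)_+,\qquad Z_n=\operatorname*{ess\,sup}_{-T_n<t<0}\int_{B_{r_n}}w_n^p .
$$

The sequence $Z_n$ is nonincreasing, and $Z_0\le\nu$. We must show that $Z_n\to0$.

Fix $n\ge1$ and take $g(s)=(k_n-s)_+$ in Lemma 1. At a point where $w_n>0$, applying (5) to the interval $I'=[u,k_n]$ gives

$$
\tfrac{p-1}2\,\theta(I')\,w_n^p\le G(u)\le2\,\theta(I')\,w_n^p .
$$

Here $\theta(I')\le\theta$, because either $\theta=1$ or $I'\subset I$. If $w_{n+1}>0$, then (4) gives $\theta(I')\ge\theta([k_{n+1},k_n])\ge2^{-n-2}\theta$. Hence

$$
c\,2^{-n}\theta\,w_{n+1}^p\le G(u)\le2\theta\,w_n^p .
\tag{7}
$$

Choose a cutoff $\varphi=\zeta\xi$ that equals $1$ on $B_{r_{n+1}}\times[-T_{n+1},0]$ and satisfies

$$
\zeta\in C_c^\infty(B_{r_n}),\qquad \xi=0\text{ on }[-T,-T_n],\qquad |\nabla\zeta|\le C2^n,\qquad |\xi'|\le C2^n/T.
$$

At a.e. time at which $F'>0$, inequalities (6) and (7) give

$$
\int|\nabla(w_n\varphi)|^p\le C4^n\Big(1+\frac\theta T\Big)Z_n\le C4^nZ_{n-1}.
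$$

On the set $E=\{x:w_n\varphi>0\}$ we have $w_{n-1}\ge2^{-n-1}$, so $\mu(E)\le4^{n+1}Z_{n-1}$. Put $\kappa=1-1/\chi$. By (7), Hölder's inequality and (S), at the same times

$$
F\le2\theta\int(w_n\varphi)^p\le2\theta S\,\mu(E)^{\kappa}\int|\nabla(w_n\varphi)|^p\le C\,16^n\,\theta\,Z_{n-1}^{1+\kappa}.
$$

By Lemma 2 this bound for $F$ holds at all times. The lower bound in (7) now yields

$$
Z_{n+1}\le C\,32^nZ_{n-1}^{1+\kappa}.
$$

Thus $Z_{2j+2}\le C_1\,2^{10j}Z_{2j}^{1+\kappa}$ for $j\ge0$, where $C_1=32C$. Choose $\nu$ so that $C_1\nu^\kappa\le2^{-10/\kappa}$. By induction, $Z_{2j}\le2^{-10j/\kappa}\nu$, which tends to $0$. ∎

## 5. Reduction of the oscillation

**Proposition 4.** *There are $\gamma\in(0,1)$ and $\sigma\in(\frac12,1)$, depending only on the data, with the following property. Let $J$ be a compact interval of positive length, let $T=\gamma\,\theta(J)$, and suppose that $u\in J$ a.e. in $B_1\times(-T,0)$. Then there is a compact interval $J'\subset J$ with $|J'|=\sigma|J|$ such that $u\in J'$ a.e. in $B_{1/4}\times(-T/4,0)$.*

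*Proof.* Dividing $u$ by $|J|$, we assume $J=[m,m+1]$. Put

$$
\theta=\theta(J),\qquad v=u-m\in[0,1],\qquad \beta(s)=b(m+s)-b(m).
$$

Apply (4) and (5) to $[m,m+s]\subset[m,m+k]\subset J$. For $0<s\le k\le1$ we get

$$
c\,\theta s\le\beta(s)\le2\theta s^{p-1},
\tag{8}
$$

$$
c\,\frac sk\le\frac{\beta(s)}{\beta(k)}\le C\Big(\frac sk\Big)^{p-1}.
\tag{9}
$$

**Step 1: a set of positivity at almost every time.** Fix $\zeta_0\in C_c^\infty(B_{1/2})$ with $0\le\zeta_0\le1$, $|\nabla\zeta_0|\le C$ and $\zeta_0=1$ on $B_{1/4}$. Apply Lemma 1 with $\varphi=\zeta_0$ and $g(s)=(m+2-s)_+$. Since $1\le g\le2$ on $J$, the absolutely continuous function

$$
W(t)=\int\big(G(m)-G(u)\big)\,\zeta_0^p
$$

satisfies, for a.e. $t$,

$$
W'\ge-C,\qquad \int\beta(v)\,\zeta_0^p\le W\le2\int\beta(v)\,\zeta_0^p .
\tag{10}
$$

Let $\widetilde W$ be the same function formed from $-u$ and $-J$. For it, the role of $\beta(v)$ is played by $b(m+1)-b(u)=\beta(1)-\beta(v)$. Hence

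$$
W+\widetilde W\ge\beta(1)\,\mu(B_{1/4})\ge4c_1\theta,
$$

where $c_1>0$ depends only on the data. By continuity this also holds at $t=-T$. Replacing $(u,J)$ by $(-u,-J)$ if necessary, we may assume that $W(-T)\ge2c_1\theta$.

Since $W'\ge-C$ and $T=\gamma\theta$, we can now fix $\gamma$ so small that $W\ge c_1\theta$ on $[-T,0]$. By (8) and (10), for a.e. $t$ and every $k_*\in(0,1)$,

$$
\frac{c_1}4\le\int_{B_{1/2}}v^{p-1}\le k_*^{p-1}+\mu\big(B_{1/2}\cap\{v(\cdot,t)\ge k_*\}\big).
$$

Fix $k_*$ with $k_*^{p_0-1}\le c_1/8$. Then

$$
\mu\big(B_{1/2}\cap\{v(\cdot,t)\ge k_*\}\big)\ge c_1/8\qquad\text{for a.e. }t\in(-T,0).
\tag{11}
$$

Let $\nu$ be the constant of Lemma 3 that corresponds to $\gamma/2$, and put $\varepsilon=\nu/3$.

**Step 2: a logarithmic estimate at times of increase.** Fix a cutoff $\varphi=\zeta\xi$ that equals $1$ on $B_{1/2}\times[-T/2,0]$. We require that $\zeta$ is a nonincreasing function of $|x|$, and that

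$$
\xi(-T)=0,\qquad |\nabla\zeta|\le C,\qquad|\xi'|\le C/T .
$$

Let $0<k\le k_*$ and $0<\delta\le\frac14$, and put $L=\log(1/\delta)>1$. For $s\ge0$ define

$$
g(s)=\big((s+\delta k)^{1-p}-k^{1-p}\big)_+,\qquad G(s)=\int_s^\infty g(y)\,\beta'(y)\,dy,
$$

and set

$$
F(t)=\int G(v)\,\varphi^p,\qquad \Psi=\Big(\log\frac k{v+\delta k}\Big)_+ .
$$

Lemma 1 applies to $F$: use the function $g(\cdot-m)$, continued affinely to the left of $m$. On $\{g(v)>0\}$ we have

$$
|g'(v)|\,|\nabla v|^p=(p-1)|\nabla\Psi|^p,\qquad \frac{g(v)^p}{|g'(v)|^{p-1}}\le(p-1)^{1-p}\le C,
$$

and elsewhere $\nabla\Psi=0$ a.e. Integration by parts and (8) give

$$
G(v)\le G(0)=\int_0^{(1-\delta)k}\frac{(p-1)\,\beta(s)}{(s+\delta k)^p}\,ds\le2\theta\int_0^{(1-\delta)k}\frac{ds}{s+\delta k}=2\theta L .
$$

So by (6), at a.e. time at which $F'>0$,

$$
\int|\nabla\Psi|^p\varphi^p\le C+C\,\frac{\theta L}T\le CL .
\tag{12}
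$$

The function $\Psi(\cdot,t)$ vanishes on the set in (11). For $\frac12\le r\le1$ we therefore have $c\,|\Psi_{B_r}|^p\le\int_{B_r}|\Psi-\Psi_{B_r}|^p$, and (P) gives

$$
\int_{B_r}\Psi^p\le C\int_{B_r}|\nabla\Psi|^p .
$$

Each set $\{\zeta^p>s\}$ with $0<s<1$ is such a ball $B_r$. Integrating over $s$ and multiplying by $\xi^p$, we get $\int\Psi^p\varphi^p\le C\int|\nabla\Psi|^p\varphi^p$.

On $\{v<\delta k\}$ we have $\Psi\ge\log\frac1{2\delta}\ge L/2$. Hence (12) implies $\int_{\{v<\delta k\}}\varphi^p\le CL^{1-p}$. Fix $\delta$, depending only on the data, so that $CL^{1-p_0}\le\varepsilon$. Then

$$
\int_{\{v<\delta k\}}\varphi^p\le\varepsilon\qquad\text{at a.e. time at which }F'>0 .
\tag{13}
$$

**Step 3: from times of increase to all times.** Define

$$
Y(k)=\operatorname*{ess\,sup}_{-T<t<0}\int_{\{v<k\}}\varphi^p\in[0,1].
$$

We claim that there are $\lambda,q\in(0,1)$, depending only on the data, such that

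$$
\big(Y(\lambda k)-2\varepsilon\big)_+\le q\,\big(Y(k)-2\varepsilon\big)_+\qquad\text{for }0<k\le k_* .
\tag{14}
$$

Fix $k$, and let $g,G,F$ be as in Step 2. Since $g$ is nonincreasing, its mean with respect to $\beta'(s)\,ds$ over $[0,\delta k]$ is at least its mean over $[0,k]$. By (9), therefore,

$$
\eta:=\frac{G(0)-G(\delta k)}{G(0)}\ge\frac{\beta(\delta k)}{\beta(k)}\ge c\,\delta .
\tag{15}
$$

Also $g(\delta k)\ge(2\delta k)^{1-p}-(4\delta k)^{1-p}\ge c\,g(0)$. By (9) again, we can fix $\lambda\in(0,\delta)$, depending only on the data, so that

$$
\frac{G(0)-G(\lambda k)}{G(0)-G(\delta k)}\le\frac{g(0)\,\beta(\lambda k)}{g(\delta k)\,\beta(\delta k)}\le C\Big(\frac\lambda\delta\Big)^{p-1}\le\frac12 .
\tag{16}
$$

Thus the nonincreasing function $G/G(0)$ equals $1$ at $0$, is at least $1-\eta/2$ at $\lambda k$, equals $1-\eta$ at $\delta k$, and vanishes on $[k,\infty)$. Consequently

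$$
\Big(1-\frac\eta2\Big)\mathbf 1_{\{v<\lambda k\}}\ \le\ \frac{G(v)}{G(0)}\ \le\ (1-\eta)\,\mathbf 1_{\{v<k\}}+\eta\,\mathbf 1_{\{v<\delta k\}} .
\tag{17}
$$

By (13) and the upper bound in (17),

$$
\frac F{G(0)}\le(1-\eta)\,Y(k)+\eta\varepsilon
$$

at a.e. time at which $F'>0$. By Lemma 2 this holds at all times. The lower bound in (17) then gives $(1-\frac\eta2)Y(\lambda k)\le(1-\eta)Y(k)+\eta\varepsilon$, that is,

$$
\Big(1-\frac\eta2\Big)\big(Y(\lambda k)-2\varepsilon\big)\le(1-\eta)\big(Y(k)-2\varepsilon\big).
$$

Since $0\le1-\eta\le(1-\frac\eta2)^2$, the claim (14) follows from (15), with $q=1-c\delta/2$.

**Step 4: conclusion.** Choose an integer $j\ge1$ with $q^j\le\varepsilon$, and put $h=\lambda^jk_*$. This number depends only on the data. Iterating (14) gives $Y(h)\le3\varepsilon=\nu$, so

$$
\operatorname*{ess\,sup}_{-T/2<t<0}\int_{B_{1/2}}(m+h-u)_+^p\le\nu h^p .
$$

For $I=[m,m+h]\subset J$, inequality (4) gives $T/2\ge\frac\gamma2\,\theta(I)$. Lemma 3, applied with $T/2$ and $\gamma/2$, shows that $u\ge m+h/2$ a.e. in $B_{1/4}\times(-T/4,0)$. Take $J'=[m+h/2,\,m+1]$ and $\sigma=1-h/2$. ∎

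## 6. Proof of the Theorem

**Local boundedness.** Given a point of the domain, translate and rescale so that the normalization of Section 2.2 holds with $T=1$ and the point lies in $B_{1/4}\times(-\frac12,0)$.

For $g(s)=(-s)_+$ we have $G(s)=\frac{p-1}p(-s)_+^p$. Take a time-independent cutoff that equals $1$ on $B_{1/2}$. The function $F$ of Lemma 1 is continuous on $[-1,0]$, so

$$
\operatorname*{ess\,sup}_{-1<t<0}\int_{B_{1/2}}(-u)_+^p<\infty .
$$

Lemma 3, with $k=0$, $\gamma=1$ and $h$ large, shows that $u$ is essentially bounded below in $B_{1/4}\times(-\frac12,0)$. The same argument applies to $-u$.

**Decay of the oscillation.** Let $M=\operatorname*{ess\,sup}_{Q_R(x_0,t_0)}|u|$. We may assume $0<M<\infty$. Put

$$
J_0=[-M,M],\qquad r_n=4^{-n}\frac R{2\Lambda}.
$$

Let $t_0-R^p/2<s<t_0$, so that the closure of $Q_{r_0}(x_0,s)$ lies in $Q_R(x_0,t_0)$. Repeated use of Proposition 4, rescaled, gives intervals $J_0\supset J_1\supset\cdots$ with $|J_n|=2M\sigma^n$ and

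$$
u\in J_n\quad\text{a.e. in }B_{r_n}(x_0)\times\big(s-\gamma\,\theta(J_n)\,r_n^p,\ s\big).
\tag{18}
$$

The induction continues because $\theta(J_{n+1})\,r_{n+1}^p\le\frac14\theta(J_n)\,r_n^p$, by (4).

Again by (4), $\theta(J_n)\ge\sigma^n\theta(J_0)=\sigma^n$. So the cylinder in (18) contains $Q_{\rho_n}(x_0,s)$, where

$$
\rho_n=\gamma\sigma^nr_n=\frac{\gamma R}{2\Lambda}\Big(\frac\sigma4\Big)^n .
$$

Letting $s\uparrow t_0$, we obtain

$$
\operatorname*{ess\,osc}_{Q_{\rho_n}(x_0,t_0)}u\le2M\sigma^n\qquad\text{for all }n\ge0 .
$$

Define $\alpha\in(0,1)$ by $(\sigma/4)^\alpha=\sigma$. If $\rho_{n+1}<\rho\le\rho_n$, the oscillation over $Q_\rho(x_0,t_0)$ is at most $2M\sigma^n\le4M(\rho/\rho_0)^\alpha$. If $\rho_0<\rho<R$, the same bound is trivial. This proves (3) with $C=8\Lambda/\gamma$. Both $C$ and $\alpha$ depend only on the data, so they are stable as $p\uparrow2$ by Section 2.2.

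Finally, any two distinct points $(x,t)$ and $(y,s)$ lie in a common cylinder $Q_\rho$ with $\rho=2(|x-y|+|t-s|^{1/p})$. Applying (3) to nearby Lebesgue points of $u$ shows that $u$ has a locally Hölder continuous representative. ∎
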